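# The decomposition of deformed colored $\mathfrak{sl}_N$ link homology via Hensel's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rose and Wedrich proved that every deformation of colored $\mathfrak{sl}_N$ link homology is a direct sum of tensor products of undeformed homologies. We give a short proof for all links, colors and deformations. The state space of a web is read off from the completion of its edge ring at one point, and Hensel's lemma factors that completion. Only crossings of 1-labelled strands have to be examined. Higher colors follow by counting dimensions.

## 1. Introduction

Let $\Sigma$ be a multiset of $N$ complex numbers in which the distinct numbers $\lambda_1,\dots,\lambda_l$ have multiplicities $N_1,\dots,N_l$. Put $P(t)=\prod_j(t-\lambda_j)^{N_j}$. Write $\mathrm{KhR}^\Sigma$ for the $\Sigma$-deformed colored link homology, recalled in §2. The undeformed homology $\mathrm{KhR}^{\mathfrak{sl}_N}$ is the case $P=t^N$.

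**Theorem** (Rose–Wedrich [RW, Theorem 1]). *Let $\mathcal L(a_1,\dots,a_k)$ be an oriented framed link whose $i$-th component is colored by $\bigwedge^{a_i}\mathbb C^N$. There is an isomorphism of vector spaces, preserving the homological grading,*
$$
\mathrm{KhR}^\Sigma\big(\mathcal L(a_1,\dots,a_k)\big)\;\cong\bigoplus_{\substack{\sum_j b_{i,j}=a_i\\ 0\le b_{i,j}\le N_j}}\ \bigotimes_{j=1}^l \mathrm{KhR}^{\mathfrak{sl}_{N_j}}\big(\mathcal L(b_{1,j},\dots,b_{k,j})\big).
$$

### Previous results

Deformations with simple roots were treated by Lee [L] for $N=2$, by Gornik [G] for uncolored links, and by Wu [Wu2] for colored links. Bar-Natan and Morrison [BM] gave a local proof of Lee's result.

The only proof of the general theorem that I know is that of [RW]. It has these steps:

- decompose deformed cyclotomic nilHecke algebras, and pass to a Karoubi envelope of the foam category;
- derive splitting relations for foams, and construct functors that split webs;
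- construct homotopies that move decorations through colored crossings;
- choose the splittings compatibly with all differentials, keeping track of units and signs;
- identify each one-root foam category with an undeformed one.

Non-degeneracy of the foam category is proved there with matrix factorizations. Wedrich [We] extended the theorem to reduced homology. Morrison, Walker and Wedrich [MWW] made its uncolored case functorial.

### What is new

The proof below is new, and uses none of those constructions. It has three steps.

1. We define a functor $V_\Sigma$ that depends only on the completion of a module at one point. Hensel's lemma splits its value on any diagram whose crossings are 1-labelled (§3). No units appear in the differentials.
2. We show that $V_\Sigma$ of the edge ring of a web is its deformed foam state space (§4). The deformed relations are polynomial in $\Sigma$, so step 1 reduces them to the case $N=1$.
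3. We reduce arbitrary labels to label 1 by counting dimensions (§5).

From [RW] we take only the definition of the invariant. Besides textbook commutative algebra, we cite three standard facts about foams, stated in §2.4. None of them involves $\Sigma$ or compares different ranks. As in the statement above, no naturality is claimed for the final isomorphism.

Several ideas are borrowed. Splitting by the eigenvalues of edge variables goes back to [L, G, BM], and the picture of one contribution per critical point of a potential appears in [GW]. Localizing bimodules is a technique of Soergel [S]. The pairing that defines $V_\Sigma$ is an intersection form, as in [EW]. Recognizing a link homology from its value at a highest weight is due to Cautis [C]. Splitting colored strands into thinner ones is how Wu proves invariance in [Wu1].

## 2. Definitions and cited facts

We work over $\mathbb C$ and ignore quantum gradings.

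### 2.1 Diagrams and their homology

A *diagram* is a picture in a strip, built by composing and stacking left-directed labelled strands, merge vertices $(a,b)\to(a+b)$, split vertices $(a+b)\to(a,b)$, and crossings $(a,b)\to(b,a)$ of either sign. Its *edges* end at vertices, at crossings, or on the boundary. Labels are non-negative integers. Edges labelled $0$ are kept for bookkeeping, but are erased when we pass to foams.

A *web* is a diagram without crossings. A diagram is *$N$-closed* if both of its boundary sequences are $(N,\dots,N)$. Interior labels may exceed $N$. We write $\mathbf 1$ for the identity web of $(N,\dots,N)$.

Let $\mathbf{Foam}$ be the foam 2-category of Queffelec and Rose [QR], with no bound on labels. Setting to zero all webs and foams with a label greater than $N$ gives $N\mathbf{Foam}$. Imposing also $P(x)=0$, where $x$ is a dot on a 1-labelled facet, gives $N\mathbf{Foam}^\Sigma$.

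A diagram $D$ determines a bounded complex $[\![D]\!]$ of webs and foams, the tensor product of the Rickard complexes of its crossings. As in [RW], the complex of an $(a,b)$-crossing has the web $(a,b)\to(a+b)\to(b,a)$ in homological degree $0$. If $a$ or $b$ is $0$, this is its only term. Otherwise we need its explicit form only for $a=b=1$. Depending on the sign of the crossing, it is then
$$
H\xrightarrow{\ \text{unzip}\ } I\qquad\text{or}\qquad I\xrightarrow{\ \text{zip}\ }H .
$$
Here $H$ is the web $(1,1)\to(2)\to(1,1)$, in degree $0$, and $I$ is two parallel strands.

For an $N$-closed diagram $D$, define
$$
\mathrm{KhR}^\Sigma(D)=H^*\big(\mathrm{Hom}_{N\mathbf{Foam}^\Sigma}(\mathbf 1,[\![D]\!])\big).
$$
This vanishes if $D$ has a label greater than $N$.

### 2.2 Links

A framed link is turned into an $N$-closed diagram as follows [QR, RW]. Draw it with blackboard framing and with all crossings left-directed, for instance as a braid closure. Reverse each right-directed segment, changing its label from $a_i$ to $N-a_i$. At each turning point attach an $N$-labelled edge and lead it to the boundary. It passes other edges by one-rung webs $(N,a)\leftrightarrow(a,N)$, whose rung is labelled $N-a$. Extra straight $N$-labelled strands may be added.

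Call the result $D_N(a_1,\dots,a_k)$. Its homology is by definition $\mathrm{KhR}^\Sigma(\mathcal L(a_1,\dots,a_k))$.

The underlying picture does not depend on $N$ or on the $a_i$. Each edge is *auxiliary* (label $N$), of *type $i^+$* (label $a_i$), or of *type $i^-$* (label $N-a_i$). We use two properties of this picture.

- Boundary edges are auxiliary. At each vertex, an auxiliary edge splits into, or is merged from, edges of types $i^+$ and $i^-$ for some $i$.
- For each $i$, the edges of types $i^\pm$ form one closed curve. It goes straight through crossings and changes type exactly at vertices.

### 2.3 Edge rings

Attach to each edge $e$ of a diagram $D$ a monic polynomial $p_e(t)$ with indeterminate coefficients, of degree equal to the label of $e$. If the label is $1$, write $p_e=t-x_e$ and call $x_e$ the *variable* of $e$. The *edge ring* $B_D$ is the commutative algebra generated by all these coefficients, subject to
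$$
\prod_{e\text{ incoming}}p_e(t)=\prod_{e\text{ outgoing}}p_e(t)\qquad\text{at every vertex and every crossing.}\tag{1}
$$
For a web this is the usual singular Bott–Samelson bimodule.

Put $R=B_{\mathbf 1}$ and $A=R\otimes R$. If $D$ is $N$-closed, its two boundaries make $B_D$ an $A$-algebra. In particular $R$ is a quotient of $A$.

Consider the web $H$, or a $(1,1)$-crossing. Let $x,x'$ be the incoming variables. Let $y$ be the outgoing variable diagonally opposite $x$, and let $z$ be the other one. The relation is $(t-x)(t-x')=(t-y)(t-z)$. Put
$$
u=x-z,\qquad v=x-y .
$$
Setting $t=x$ gives $uv=0$. Moreover $B_I=B_H/(u)$.

### 2.4 Three cited facts

**(F1) Foams act on edge rings.** *The assignment $W\mapsto B_W$ extends to a linear monoidal 2-functor from $\mathbf{Foam}$ to bimodules. A dot on a 1-labelled facet acts by the variable of that edge. Up to sign, unzip acts by the quotient map $B_H\to B_H/(u)$, and zip acts by multiplication $v\colon B_H/(u)\to B_H$.*

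This is the equivariant flag 2-representation of Khovanov and Lauda [KL], transported to foams by [QR]. For explicit accounts see [QRS], [HRW] and [RoW]. We need only that the functor exists, not that it is full or faithful.

**(F2) Evaluation of closed webs and foams** [QR, §§3–4]. *In $N\mathbf{Foam}$, every $N$-closed web is isomorphic to a finite direct sum of copies of $\mathbf 1$. The algebra $\mathrm{End}(\mathbf 1)$ is generated by the decorations of its $N$-labelled facets by complete symmetric polynomials $h_r$. On such a facet, a $(1,N-1)$-blister with $N-1+r$ dots on its 1-labelled side equals $\pm h_r$. The sign is independent of $r$, and $h_r=0$ for $r<0$.*

This is the evaluation procedure on which the undeformed foam homology rests.

**(F3) Digons and fork slides** [QR, §§3–4]. *The digon $(a+b)\to(a,b)\to(a+b)$ is isomorphic to $\binom{a+b}{a}$ copies of the $(a+b)$-labelled strand. Sliding a vertex over or under a strand does not change the homotopy type of $[\![D]\!]$.*

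With the normalization of §2.1 there is no homological shift. See also [Wu1] and [HRW] for these moves.

## 3. Splitting by Hensel's lemma

### 3.1 A multiplicity functor

For the moment, let $A$ be any commutative Noetherian $\mathbb C$-algebra, $R$ a quotient ring of $A$, and $\sigma\colon R\to\mathbb C$ an algebra homomorphism. Let $\mathfrak m$ be the kernel of $A\to R\to\mathbb C$. For a finitely generated $A$-module $M$, set
$$
V(M)=\mathrm{Hom}_A(R,M)\big/\{f:\ \sigma(gf(1))=0\text{ for all }g\in\mathrm{Hom}_A(M,R)\}.
$$
This is a linear functor to finite-dimensional vector spaces. We have $V(R)=\mathbb C$, and $A$ acts on $V(M)$ through $\sigma$. We apply $V$ to complexes term by term.

**Lemma 1.**

(a) *$V(M)$ is unchanged when $A$, $R$ and $M$ are replaced by their $\mathfrak m$-adic completions.*

(b) *Given two such triples $(A',R',\sigma')$ and $(A'',R'',\sigma'')$ of finite type over $\mathbb C$, their tensor product satisfies $V(M'\otimes_{\mathbb C}M'')\cong V(M')\otimes V(M'')$.*

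*Both isomorphisms are natural in the modules.*

*Proof.* The space $V(M)$ is the image of the linear map
$$
\mathrm{Hom}_A(R,M)\otimes_A A/\mathfrak m\longrightarrow\big(\mathrm{Hom}_A(M,R)\otimes_A A/\mathfrak m\big)^*
$$
given by the pairing $\sigma(gf(1))$. For finitely presented modules, $\mathrm{Hom}$ commutes with flat base change and with external tensor products over $\mathbb C$: this is clear for free source modules, and follows in general by left exactness. So in (a) the displayed map is unchanged. In (b) it is the tensor product of the maps for $M'$ and $M''$. ∎

Now return to $R=B_{\mathbf 1}$ and $A=R\otimes R$. Let $\sigma_\Sigma\colon R\to\mathbb C$ send every $p_e$ to $P$, and call the resulting functor $V_\Sigma$. When $P=t^N$ we write $V_N$.

### 3.2 Thin diagrams and colorings

A diagram is *thin* if all labels at its crossings are at most $1$. For a thin diagram $D$, the functor (F1) sends $[\![D]\!]$ to a complex isomorphic to
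$$
K(D)=\bigotimes_\chi K_\chi,\qquad K_\chi=\big[B_D\twoheadrightarrow B_D/(u_\chi)\big]\quad\text{or}\quad\big[B_D/(u_\chi)\xrightarrow{\,v_\chi\,}B_D\big].\tag{2}
$$
The tensor product is over $B_D$, the index $\chi$ runs over the $(1,1)$-crossings, and the term $B_D$ has degree $0$. For a web $W$ we have $K(W)=B_W$.

Let $D$ be any $N$-closed diagram. A *state* $c$ assigns to each edge $e$ a multiset $c(e)$ with entries in $\{\lambda_1,\dots,\lambda_l\}$, of size equal to the label of $e$. We require $c(e)=\Sigma$ on boundary edges. At each vertex and each crossing, the incoming multisets and the outgoing multisets must have the same union, counted with multiplicity. We do not require $c(e)\subset\Sigma$.

A state is a *coloring* if every strand keeps its multiset when it passes through a crossing. For a coloring $c$, let $D_{c,j}$ be the diagram $D$ with each edge $e$ relabelled by the multiplicity of $\lambda_j$ in $c(e)$. This is an $N_j$-closed diagram, and it is thin if $D$ is.

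**Proposition 2.** *For every thin $N$-closed diagram $D$ there is a homotopy equivalence*
$$
V_\Sigma(K(D))\simeq\bigoplus_{\text{colorings }c}\ \bigotimes_{j=1}^l V_{N_j}\big(K(D_{c,j})\big).
$$
*If $D$ is a web, this is an isomorphism. In that case, if $c(e)=\{\lambda_j\}$, then $x_e$ acts on the summand of $c$ as $\lambda_j$ plus the variable of $e$ in $D_{c,j}$.*

*Proof.* **Step 1: complete.** By (1), the product of the $p_e$ over the edges meeting a generic vertical line does not depend on the line. So each $p_e$ divides a monic polynomial with coefficients in $A$, and its coefficients are therefore integral over $A$. Thus $B_D$ is a finite $A$-algebra.

The same divisibility shows that the maximal ideals of $B_D$ over $\mathfrak m$ are exactly the states, via $p_e\mapsto\prod_{\lambda\in c(e)}(t-\lambda)$. A finite algebra over a complete local ring is the product of its localizations at maximal ideals [E, Chapter 7]. Hence
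$$
\widehat A\otimes_A K(D)=\bigoplus_{\text{states }c}\widehat B_c\otimes_{B_D}K(D),\tag{3}
$$
where $\widehat B_c$ is the completed local ring of $B_D$ at $c$.

**Step 2: discard the states that are not colorings.** For such a state, $v_\chi$ is non-zero at $c$ for some $(1,1)$-crossing $\chi$. Then $v_\chi$ is a unit in $\widehat B_c$, and $u_\chi v_\chi=0$ forces $u_\chi=0$ there. For either sign of the crossing, the differential of $K_\chi$ becomes an isomorphism. So the summand of $c$ in (3) is contractible.

**Step 3: factor the rings.** Let $c$ be a coloring. Put $B'=\bigotimes_jB_{D_{c,j}}$, with edge polynomials $p_{e,j}$. The *origin* is the maximal ideal of $B'$ at which every $p_{e,j}$ is a power of $t$. The substitution
$$
p_e(t)\longmapsto\prod_j p_{e,j}(t-\lambda_j)\tag{4}
$$
defines a homomorphism $B_D\to B'$. We claim that it identifies $\widehat B_c$ with the completion $\widehat B'$ at the origin.

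It suffices to compare homomorphisms to an arbitrary finite-dimensional local $\mathbb C$-algebra $T$. A homomorphism $\widehat B_c\to T$ is a family of monic polynomials $p_e\in T[t]$ that satisfy (1) and reduce to $\prod_{\lambda\in c(e)}(t-\lambda)$. The $\lambda_j$ are distinct. By Hensel's lemma, each $p_e$ therefore has a unique factorization of the form (4), with $p_{e,j}$ monic and reducing to a power of $t$. Apply this uniqueness to the two sides of (1). It shows that (1) holds for the $p_e$ if and only if it holds for the $p_{e,j}$ for every $j$. Such families $(p_{e,j})$ are exactly the homomorphisms $\widehat B'\to T$. This proves the claim.

Let $A_j$ and $R_j$ be the boundary rings of $D_{c,j}$. By the same argument, (4) identifies $\widehat A$ and $\widehat R$ with the completions of $A'=\bigotimes_jA_j$ and $\bigotimes_jR_j$ at their origins. These identifications commute with the maps from $\widehat A$ to $\widehat R$ and to $\widehat B_c$. By Step 1 with $P=t^{N_j}$, the origin is the only maximal ideal of $B'$ over the origin of $A'$. So $\widehat B'=\widehat A'\otimes_{A'}B'$.

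**Step 4: factor the complex.** Let $c$ still be a coloring, and let $\chi$ be a $(1,1)$-crossing of $D$.

- Suppose both strands have color $\lambda_j$. Then (4) translates all four variables by $\lambda_j$, so it preserves the differences $u_\chi$ and $v_\chi$. Thus $K_\chi$ becomes the factor of the same crossing in $K(D_{c,j})$.
- Suppose the strands have different colors. Then $u_\chi$ is a unit in $\widehat B_c$. So $K_\chi$ becomes $\widehat B_c$ in degree $0$, and can be omitted from (2). Correspondingly, $\chi$ is not a $(1,1)$-crossing of any $D_{c,j}$.

The summand of $c$ in (3) is therefore $\widehat A'\otimes_{A'}\bigotimes_jK(D_{c,j})$. Apply $V$ to (3) and use Lemma 1. The assertion about $x_e$ is the substitution (4) for a 1-labelled edge. ∎

## 4. The functor $V_\Sigma$ computes the foam homology

**Lemma 3.** *Let $W$ be an $N$-closed web.*

(a) *If $W$ has a label greater than $N$, then $V_\Sigma(B_W)=0$.*

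(b) *If $x$ is the variable of a 1-labelled edge, then $P(x)$ acts by zero on $V_\Sigma(B_W)$.*

*Proof.* **The case $N=1$, $P=t$.** Erase the 0-labelled edges. If no label exceeds $1$, then $W=\mathbf 1$, and every variable acts by zero on $V_1(R)=\mathbb C$.

Otherwise we show that $V_1(B_W)=0$. The first vertex of $W$, reading from the right, merges two boundary edges with variables $x,x'$ into an edge with polynomial $t^2-e_1t+e_2$. Let $B^\circ$ be the edge ring of the part of $W$ after this vertex. Then
$$
B_W=B^\circ[x]/(x^2-e_1x+e_2)=B^\circ\oplus B^\circ x,\qquad x'=e_1-x.
$$
Let $\bar x\in B^\circ$ be the variable on the left boundary in the same position as $x$. As elements of $A$, $x$ and $\bar x$ act in the same way on $R$.

Take $f\in\mathrm{Hom}_A(R,B_W)$ and write $f(1)=b_0+b_1x$ with $b_0,b_1\in B^\circ$. Then $(x-\bar x)f(1)=0$. The coefficient of $x$ in this equation gives $b_0=(\bar x-e_1)b_1$, so $f(1)=(\bar x-x')b_1$. For every $g\in\mathrm{Hom}_A(B_W,R)$ we get
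$$
gf(1)=(x-x')\,g(b_1),
$$
which $\sigma$ sends to zero. Hence $V_1(B_W)=0$.

**The general case.** The two assertions say that
$$
\sigma_\Sigma\big(gf(1)\big)=0,\qquad\text{respectively}\qquad\sigma_\Sigma\big(g(P(x)f(1))\big)=0,
$$
for all $A$-linear maps $f\colon R\to B_W$ and $g\colon B_W\to R$. The rings $A$, $R$ and $B_W$ do not depend on $\Sigma$. For fixed $f$ and $g$, both expressions are polynomials in the $N$ entries of $\Sigma$. We may therefore assume that these entries are distinct. Proposition 2 then gives
$$
V_\Sigma(B_W)\cong\bigoplus_c\bigotimes_{j=1}^NV_1(B_{W_{c,j}}).
$$
For (a), a multiset of more than $N$ roots repeats some $\lambda_j$. So for every $c$, some $W_{c,j}$ has a label greater than $1$, and its factor vanishes. For (b), edge variables act by zero on each factor $V_1(B_{W_{c,j}})$. So $x$ acts on each summand as a scalar $\lambda_j$, which is a root of $P$. ∎

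**Proposition 4.** *For $N$-closed webs $W$ there are isomorphisms*
$$
\mathrm{Hom}_{N\mathbf{Foam}^\Sigma}(\mathbf 1,W)\cong V_\Sigma(B_W),
$$
*natural with respect to foams.*

*Proof.* A foam with a facet labelled above $N$ factors through a web with such a label: cut it at a generic height meeting that facet. Likewise, a foam carrying the decoration $P(x)$ factors through the endomorphism $P(x)$ of some web. By (F1) and Lemma 3, $W\mapsto V_\Sigma(B_W)$ therefore descends to a linear functor on the $N$-closed webs of $N\mathbf{Foam}^\Sigma$. Applying foams to $1\in V_\Sigma(B_{\mathbf 1})=\mathbb C$ gives a natural transformation
$$
\eta_W\colon\mathrm{Hom}_{N\mathbf{Foam}^\Sigma}(\mathbf 1,W)\longrightarrow V_\Sigma(B_W).
$$

By (F2), every $W$ is a direct sum of copies of $\mathbf 1$. So it suffices to show that $\eta_{\mathbf 1}$ is bijective. It sends the identity to $1$, and it remains to see that the identity spans $\mathrm{End}(\mathbf 1)$.

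Write $P=t^N+c_1t^{N-1}+\dots+c_N$. On an $N$-labelled facet, a blister decorated by $x^{r-1}P(x)$ is zero. By (F2) this says
$$
h_r+c_1h_{r-1}+\dots+c_Nh_{r-N}=0\qquad(r\ge1).
$$
By induction every $h_r$ is a scalar. These decorations generate $\mathrm{End}(\mathbf 1)$, so the identity spans it. ∎

In particular $\mathrm{KhR}^\Sigma(D)$ is finite-dimensional. Let $\pi_\Sigma(D)\in\mathbb Z[s^{\pm1}]$ be its Poincaré polynomial for the homological grading. Write $\pi_N(D)$ when $P=t^N$.

## 5. Arbitrary labels

**Proposition 5.** *For every $N$-closed diagram $D$,*
$$
\pi_\Sigma(D)=\sum_{\text{colorings }c}\ \prod_{j=1}^l\pi_{N_j}(D_{c,j}).\tag{5}
$$

*Proof.* If $D$ is thin, Proposition 4 identifies $\mathrm{KhR}^\Sigma(D)$ with the homology of $V_\Sigma(K(D))$. The same holds for each $D_{c,j}$, with $P=t^{N_j}$. So (5) follows from Proposition 2 and the Künneth formula.

For general $D$, form a thin diagram $D^\sharp$ by modifying every crossing, including those with a 0-labelled strand. At an $(a,b)$-crossing, split the two strands into $a$ and $b$ parallel 1-labelled strands, peeling off one strand at a time from the top. Cross the two bundles with the sign of the original crossing. Then merge each bundle by the mirror image of its splitting. Put
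$$
w(D)=\prod_{(a,b)\text{-crossings of }D}a!\,b!\,.
$$

Use (F3) to slide the new merge vertices back through the crossings, and then remove the resulting nested digons. An $a$-labelled strand contributes $2\cdot3\cdots a=a!$ copies. So $[\![D^\sharp]\!]$ is homotopy equivalent to $w(D)$ copies of $[\![D]\!]$. The same applies to each $D_{c,j}$. Hence
$$
\pi_\Sigma(D^\sharp)=w(D)\,\pi_\Sigma(D),\qquad\pi_{N_j}\big((D_{c,j})^\sharp\big)=w(D_{c,j})\,\pi_{N_j}(D_{c,j}).\tag{6}
$$

A coloring of $D^\sharp$ consists of a coloring $c$ of $D$ together with an ordering of the multiset on each of the two strands at each crossing. A multiset of size $a$ with multiplicities $\alpha_1,\dots,\alpha_l$ has $a!/\prod_j\alpha_j!$ orderings. So exactly $w(D)/\prod_jw(D_{c,j})$ colorings of $D^\sharp$ lie over $c$. For each of them, the $j$-th relabelled diagram is $(D_{c,j})^\sharp$, up to 0-labelled edges.

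Apply (5) to the thin diagram $D^\sharp$ and substitute (6):
$$
w(D)\,\pi_\Sigma(D)=\sum_c\frac{w(D)}{\prod_jw(D_{c,j})}\ \prod_j\Big(w(D_{c,j})\,\pi_{N_j}(D_{c,j})\Big).
$$
Dividing by $w(D)$ gives (5). ∎

**Proof of the Theorem.** Apply (5) to the diagram $D=D_N(a_1,\dots,a_k)$ of §2.2. The term of a coloring $c$ vanishes unless, for every $j$, all labels of $D_{c,j}$ are at most $N_j$. Consider a coloring with this property.

On an auxiliary edge, the multiplicities of the $\lambda_j$ are at most $N_j$ and add up to $N$. So they equal $N_j$. At each vertex, the multiplicities of $\lambda_j$ on the other two edges therefore add up to $N_j$. Multiplicities do not change through crossings. Following the $i$-th closed curve, we find that $\lambda_j$ has a single multiplicity $b_{i,j}$ on all edges of type $i^+$, and multiplicity $N_j-b_{i,j}$ on all edges of type $i^-$. Thus
$$
0\le b_{i,j}\le N_j,\qquad\sum_jb_{i,j}=a_i,\qquad D_{c,j}=D_{N_j}(b_{1,j},\dots,b_{k,j}).
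$$
Conversely, every matrix $(b_{i,j})$ satisfying the first two conditions defines exactly one such coloring.

So (5) says that the two sides of the Theorem have the same finite dimension in each homological degree. They are therefore isomorphic as graded vector spaces. ∎
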